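# Turán's inequality: an exact criterion and the four-parameter Pollaczek family

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kahler proved Turán's inequality and nonnegative linearization for the associated symmetric Pollaczek polynomials. We determine exactly when each property holds in the full, nonsymmetric, four-parameter family, and we sharpen Kahler's inequality with optimal constants. The main tool is a sum-of-squares identity for the Turán determinant of an arbitrary three-term recurrence. It also gives a necessary and sufficient criterion: a symmetric system with $P_n(1)=1$ and recurrence coefficients $c_n\le 1/2$ satisfies Turán's inequality if and only if the sequence $P_n'(1)$ is convex.

## 1. Introduction

Let $P_0=1$ and
$$xP_n=a_nP_{n+1}+\beta_nP_n+c_nP_{n-1},\qquad a_n+\beta_n+c_n=1, \tag{1.1}$$
where $a_n>0$, $c_0=0$, and $c_n>0$ for $n\ge1$. Thus $P_n(1)=1$. The system is *symmetric* if all $\beta_n$ vanish. Put $\Delta_n=P_n^2-P_{n-1}P_{n+1}$. We study two properties:

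- **(T)** Turán's inequality: $\Delta_n(x)\ge0$ for all $n\ge1$ and $x\in[-1,1]$.
- **(P)** Nonnegative linearization: each product $P_jP_k$ is a nonnegative linear combination of the $P_n$.

The associated Pollaczek polynomials [DLMF, §18.35] are defined by $p_{-1}=0$, $p_0=1$ and
$$(n+\nu+1)p_{n+1}=\big((2n+2\nu+2\alpha+2\lambda+1)x+2b\big)p_n-(n+\nu+2\alpha)p_{n-1}. \tag{1.2}$$
We set $P_n=p_n/p_n(1)$ and work in the classical parameter range
$$\nu\ge0,\qquad \nu+2\alpha>-1,\qquad \lambda\ge|b|. \tag{1.3}$$

### Previous results

Kahler [K1, Theorems 4.1 and 6.1] treated the part $b=0$ of (1.3). He showed that $c_n$ increases strictly to $1/2$, and deduced (T) and (P) from criteria of Szwarc [S1, S2]. This settled a conjecture of Lasser [L]. Earlier work on Turán inequalities for $b=\nu=0$ is in [BI, S2]. I know of no classification for $b\ne0$. The corresponding problem for Jacobi polynomials was solved by Gasper [G].

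For general symmetric systems, Szwarc [S2] proved (T) when $c_n\le1/2$ is nondecreasing or $c_n\ge1/2$ is nonincreasing. Further criteria and bounds are in [BS, S3]. The most recent criteria are those of Kahler [K2, Theorems 2.1 and 2.2]. All of these are sufficient conditions, as is the nonsymmetric criterion [S2, Theorem 4].

For ultraspherical polynomials with $\alpha\ge-1/2$, Krasikov [Kr] proved the stronger inequality
$$|x|^{1/(\alpha+1)}P_n^2\ge P_{n-1}P_{n+1}\qquad(|x|\le1).$$
This followed work of Gerhold and Kauers [GK] and of Nikolov and Pillwein [NP]; see also [KR]. The paper [Kr] also contains related inequalities for some other symmetric systems.

### New results

Define
$$G_n=P_{n+1}'(1)-P_n'(1)\quad(n\ge0),\qquad g_n=G_n-G_{n-1}\quad(n\ge1).$$
Differentiating (1.1) at $x=1$ gives
$$a_0G_0=1,\qquad a_nG_n-c_nG_{n-1}=1\quad(n\ge1). \tag{1.4}$$
In particular $G_n>0$. Since $\Delta_n(1)=0$ and $\Delta_n'(1)=-g_n$, property (T) forces $g_n\ge0$ for all $n$.

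**Theorem 1.** *A symmetric system with $c_n\le1/2$ for all $n$ satisfies (T) if and only if $g_n\ge0$ for all $n\ge1$. In that case $\Delta_n>0$ on $(-1,1)$, and on $[-1,1]$ we have*
$$\Delta_n\ge\frac{g_n}{2}\big(P_n^2-2xP_nP_{n-1}+P_{n-1}^2\big), \tag{1.5}$$
$$|x|^{g_n}P_n^2\ge P_{n-1}P_{n+1}, \tag{1.6}$$
*where $|x|^0=1$. For each $n$, neither the constant in (1.5) nor the exponent in (1.6) can be increased.*

For ultraspherical polynomials $g_n=1/(\alpha+1)$. So (1.6) extends Krasikov's inequality to every symmetric system with $c_n\le1/2$ that satisfies (T).

For the Pollaczek family put
$$u=\nu,\quad v=\nu+2\alpha,\quad w=2(\lambda+b),\quad y=-2b,$$
$$m=u+v+w+1,\qquad \kappa=1+|u-v|.$$
Then (1.3) says that $u\ge0$, $v>-1$, $w\ge0$ and $w+2y\ge0$. We show in Section 4 that $g_n=\sigma_n-\tau_ny$, where $\sigma_n>0$ and $\tau_n$ are rational functions of $u,v,w$ computed from first-order recurrences. Set
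$$y^*=y^*(u,v,w)=\inf\{\sigma_n/\tau_n:\ n\ge1,\ \tau_n>0\},\qquad\inf\emptyset=\infty.$$

**Theorem 2.** *Assume (1.3).*

*(a) If $b>0$, then (T) fails.*

*(b) If $b=0$, then $g_n>0$ for all $n$, and (T) holds in the sharp forms (1.5) and (1.6).*

*(c) If $b<0$, then (T) holds if and only if*
$$(uv-w)(m+y)\le my\qquad\text{and}\qquad y\le y^*. \tag{1.7}$$
*In that case $\Delta_n>0$ on $(-1,1)$.*

*(d) If $uv\le0$, then*
$$y^*=\frac{m(1+u)(1+v)}{w-uv},$$
*read as $\infty$ if the denominator vanishes. If $uv>0$ and $w=0$, then $y^*=\infty$. If $uv>0$ and $w>0$, then $\kappa(\kappa+w)/w\le y^*<\infty$, and the infimum is a minimum over a finite range of $n$, determined by a terminating test.*

In words, (T) holds if and only if $b\le0$, $\Delta_1(-1)\ge0$, and the sequence $P_n'(1)$ is convex. In the last case of (d) we do not obtain a closed form for $y^*$. For the ordinary Pollaczek polynomials the answer is fully explicit.

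**Corollary.** *Let $\nu=0$, $\alpha>-1/2$ and $\lambda\ge|b|$. Then (T) holds if and only if*
$$b\le0\qquad\text{and}\qquad\big(\alpha+\tfrac12\big)^2+(\lambda+b)\big(\alpha+\tfrac12+b\big)\ge0 .$$

This is Theorem 2 with $u=0$: the first condition in (1.7) is automatic, and the second reads $yw\le(v+1)(v+1+w)$.

Finally, we extend the harmonic-analytic results of [K1]. Under (P), let $\ell^1(h)$ be the Banach algebra of the associated polynomial hypergroup. Here $h(0)=1$ and $h(n+1)=h(n)a_n/c_{n+1}$. Convolution corresponds to multiplication of the series $\hat f=\sum_n f(n)h(n)P_n$.

**Theorem 3.** *Assume (1.3). Then (P) holds if and only if $b\ge0$. If $b\ge0$ and $\lambda>0$, then $\ell^1(h)$ has a nonzero bounded point derivation at every $x\in(-1,1)$.*

For $b=0<\lambda$, Kahler obtained a point derivation at $x=0$, and at all interior points under a further restriction on the parameters. The first assertion of Theorem 3 follows quickly from his monotonicity theorem and Szwarc's criterion. The main new results are Theorems 1 and 2, whose proofs are self-contained.

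## 2. A sum-of-squares identity

For any system (1.1), put $s_n=a_n+c_n$, $\omega_0=1$ and $\omega_n=\prod_{j=1}^na_j/c_j$. For $n\ge1$ define
$$W_n=s_n(P_n-P_{n-1})^2+2(1-x)P_nP_{n-1},\qquad E_n=G_{n-1}W_n+P_n^2-P_{n-1}^2 .$$

**Proposition 4.** *For all $n\ge1$,*
$$2\Delta_n=g_nW_n+\frac{a_n-c_n}{a_n}E_n, \tag{2.1}$$
$$\omega_{n-1}E_n=\sum_{j=1}^{n-1}\omega_jc_jg_j(P_{j+1}-P_{j-1})^2+\sum_{j=0}^{n-1}\omega_jG_j(\beta_j-\beta_{j+1})(P_{j+1}-P_j)^2 . \tag{2.2}$$
*Moreover, $W_n>0$ for $2\beta_n-1<x<1$.*

Writing Turán determinants as weighted sums of squares is an established idea; see [BI], [S2, Proposition 3] and [K2]. The point of this representation is that its coefficients involve the numbers $g_j$, whose nonnegativity is also necessary for (T).

*Proof.* For $n\ge0$ set
$$E_n^*=G_n\big[s_n(P_{n+1}-P_n)^2+2(1-x)P_{n+1}P_n\big]+P_{n+1}^2-P_n^2 .$$
Then
$$E_{n+1}=E_n^*+G_n(\beta_n-\beta_{n+1})(P_{n+1}-P_n)^2. \tag{2.3}$$
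Also $E_0^*=0$, because $s_0G_0=1$ and $(1-x)G_0=1-P_1$.

Fix $n\ge1$ and abbreviate
$$a=\frac{a_n}{s_n},\quad c=\frac{c_n}{s_n},\quad \xi=1-\frac{1-x}{s_n},\quad \Gamma=s_nG_{n-1},\quad\Gamma'=s_nG_n,$$
$$Y=P_{n-1}-P_{n+1},\qquad Z=(1-\xi^2)P_n^2.$$
We have $a+c=1$. By (1.1),
$$P_{n-1}=\xi P_n+aY,\qquad P_{n+1}=\xi P_n-cY.$$
By (1.4), $a\Gamma'-c\Gamma=1$. Hence $\Gamma+1=a(\Gamma+\Gamma')$ and $\Gamma'-1=c(\Gamma+\Gamma')$. Substitution gives
$$\begin{aligned}
\Delta_n&=Z-(a-c)\xi P_nY+acY^2,\\
W_n&=s_n(Z+a^2Y^2),\\
E_n/a&=(\Gamma+\Gamma')Z-2\xi P_nY+a(\Gamma-1)Y^2,\\
E_n^*/c&=(\Gamma+\Gamma')Z-2\xi P_nY+c(\Gamma'+1)Y^2 .
\end{aligned}$$
Now (2.1) follows by comparing coefficients, using $s_ng_n=\Gamma'-\Gamma$ and
$$(\Gamma'-\Gamma)+(a-c)(\Gamma+\Gamma')=2,\qquad a(\Gamma'-\Gamma)+(a-c)(\Gamma-1)=2c .$$

Since $c(\Gamma'+1)-a(\Gamma-1)=\Gamma'-\Gamma$, we also get $E_n^*/c_n=E_n/a_n+g_nY^2$. Multiplying by $\omega_nc_n=\omega_{n-1}a_n$ yields
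$$\omega_nE_n^*=\omega_{n-1}E_n+\omega_nc_ng_nY^2 .$$
Together with (2.3) and $E_0^*=0$, this proves (2.2) by induction.

Finally, $W_n=s_n(P_n^2-2\xi P_nP_{n-1}+P_{n-1}^2)$, and consecutive polynomials have no common zero. So $W_n>0$ when $|\xi|<1$, that is, when $2\beta_n-1<x<1$. ∎

## 3. Proof of Theorem 1

Necessity was noted after (1.4). Assume that all $g_n\ge0$. Then $E_n\ge0$ by (2.2), and (2.1) gives (1.5) and (T).

Write $G=G_{n-1}$ and $g=g_n$. We have $G\ge G_0=1$. Solving (1.4) together with $a_n+c_n=1$ gives
$$a_n=\frac{G+1}{2G+g},\qquad c_n=\frac{G+g-1}{2G+g}. \tag{3.1}$$
Thus $c_n\le1/2$ means $g\le2$.

**Strictness.** Let $|x|<1$. If $g_n>0$, then $\Delta_n\ge g_nW_n/2>0$. If $g_n=0$, then $a_n>c_n$ by (3.1). Also $n\ge2$, because $g_1=2c_1/a_1>0$. The term $j=1$ in the first sum of (2.2) is positive, since $1-P_2=(1-x^2)/a_1$. So $\Delta_n>0$ again.

**Proof of (1.6).** By parity and continuity, we may assume $0<x<1$ and $P_{n-1}(x)\ne0$. Put
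$$\rho=\frac{xP_n}{P_{n-1}},\qquad z=x^{-2}>1,\qquad \eta=1-\frac g2\in[0,1],\qquad L=G+1\ge2,$$
$$R(\theta)=L\big[(1-\rho)^2+(z^\theta-1)\rho^2\big]-2\theta(1-\rho).$$
The definition of $E_n$, and the recurrence with coefficients (3.1), give
$$R(1)=\frac{E_n}{P_{n-1}^2}\ge0,\qquad R(\eta)=L\,\frac{x^gP_n^2-P_{n-1}P_{n+1}}{P_{n-1}^2}.$$
We must show $R(\eta)\ge0$. This is clear if $\rho\ge1$. If $\rho\le0$, it follows from $L(1-\rho)^2\ge2(1-\rho)$.

Let $0<\rho<1$, and put $\zeta=(1-\rho)/\rho$ and $\varepsilon=\min(\zeta,z-1)$. Then
$$R(\theta)/\rho^2=L(\zeta^2+z^\theta-1)-2\theta\zeta(1+\zeta).$$
By Taylor's formula,
$$z^\eta-1\ge(1+\varepsilon)^\eta-1\ge\eta\varepsilon-\tfrac12\eta(1-\eta)\varepsilon^2\ge\eta\varepsilon-(1-\eta)\zeta^2 .$$
Therefore
$$R(\eta)/\rho^2\ge\eta\big[L(\zeta^2+\varepsilon)-2\zeta(1+\zeta)\big].$$
If $\varepsilon=\zeta$, the bracket equals $(L-2)\zeta(1+\zeta)\ge0$. If $\varepsilon=z-1$, it equals $R(1)/\rho^2\ge0$. This proves (1.6).

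**Optimality.** The functions $\Delta_n-\theta W_n/2$ and $x^\theta P_n^2-P_{n-1}P_{n+1}$ vanish at $x=1$, and both have derivative $\theta-g_n$ there. If $\theta>g_n$, they are negative just to the left of $1$. ∎

**Remarks.**

1. The hypothesis $c_n\le1/2$ cannot be dropped. Take $c_3=19/20$ and $c_n=1/2$ for all other $n\ge1$. Then all $g_n>0$, but $\Delta_3(2/3)=-25/81$.

2. Theorem 1 covers systems to which neither criterion of [K2] applies. Take
$$(c_1,c_2,\dots)=(\tfrac14,\tfrac14,\tfrac12,\tfrac12,\tfrac37,\tfrac12,\tfrac12,\dots).$$
Then $(g_1,g_2,\dots)=(\tfrac23,\tfrac29,2,2,\tfrac5{18},2,2,\dots)$, so (T) holds. The hypothesis of [K2, Theorem 2.1] fails at $n=3$. That of [K2, Theorem 2.2] fails by the first computation in [K2, Remark 2.1], which involves only $c_1,c_2,c_3$.

## 4. The Pollaczek recurrence coefficients

Assume (1.3) from now on. Put $S_n=2n+m$ and $B_n=S_n+y$; both are positive. Define
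$$C_0=0,\qquad A_n=S_n-C_n,\qquad C_{n+1}=\frac{(n+1+u)(n+1+v)}{A_n}. \tag{4.1}$$
If $C_n\le n+u$, then $A_n\ge n+1+v>0$, and so $0<C_{n+1}\le n+1+u$. By induction these sequences are well defined and $C_n\le n+u$. If $v\ge0$, the same argument gives $C_n\le n+v$.

By (1.2) and induction, $p_{n+1}(1)/p_n(1)=A_n/(n+1+u)>0$. Hence
$$A_nP_{n+1}+C_nP_{n-1}=(B_nx-y)P_n. \tag{4.2}$$
This is (1.1) with $a_n=A_n/B_n$, $c_n=C_n/B_n$ and $\beta_n=y/B_n$. Set
$$d_n=A_n-C_n,\qquad e_n=C_{n+1}-C_n-1,\qquad f_n=e_n-e_{n-1}\quad(n\ge1).$$
Then $A_{n+1}-A_n=1-e_n$ and $d_{n+1}=d_n-2e_n$. The sequences $A_n,C_n,d_n,e_n,f_n$ depend only on $u,v,w$, and not on $y$.

**Lemma 5.** *We have*
$$me_0=uv-w,\qquad A_ne_n=C_ne_{n-1}-w\quad(n\ge1), \tag{4.3}$$
$$A_1f_1=2e_0^2-uv,\qquad A_{n+1}f_{n+1}=C_nf_n+2e_n^2\quad(n\ge1), \tag{4.4}$$
$$(d_n-1)^2=2w(S_n+1)-w^2+(\kappa-1)^2+2e_n(S_n+d_n)\quad(n\ge0). \tag{4.5}$$
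*Moreover, $d_n\ge m$ if $uv\le0$, and $d_n\ge\kappa+w$ if $uv>0$. In particular, $C_n<A_n$.*

*Proof.* The first formula in (4.3) is $mC_1=(1+u)(1+v)$. For $n\ge1$, (4.1) gives
$$C_{n+1}A_n-C_nA_{n-1}=S_n-w.$$
The left side equals $A_n(1+e_n)+C_n(1-e_{n-1})$. This proves (4.3).

The second formula in (4.3) can be rewritten in two ways:
$$A_nf_n=-w-d_ne_{n-1},\qquad C_nf_n=-w-d_ne_n. \tag{4.6}$$
Hence $A_{n+1}f_{n+1}=-w-d_ne_n+2e_n^2$ for $n\ge0$. Together with $d_0=m$, this gives (4.4).

Multiplying $C_{n+1}A_n=(n+1+u)(n+1+v)$ by $4$ gives
$$(S_n-d_n+2+2e_n)(S_n+d_n)=(S_n+1-w)^2-(u-v)^2,$$
which is (4.5).

If $uv\le0$, then all $e_n\le0$ by (4.3), so $d_n\ge d_0=m$. If $uv>0$, then $C_n\le n+\min(u,v)$, so $d_n=S_n-2C_n\ge\kappa+w$. ∎

Now put $\Phi_n=d_n+e_nB_n$. Direct calculation gives
$$d_nB_{n+1}-d_{n+1}B_n=2\Phi_n,\qquad \Phi_n-\Phi_{n-1}=B_nf_n. \tag{4.7}$$

**Lemma 6.** *Let $y\ge0$. Then $\Phi_n\ge0$ for all $n$ in each of the following cases:*

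*(i) $uv\le0$ and $(w-uv)y\le m(1+u)(1+v)$;*

*(ii) $uv>0$ and $wy\le\kappa(\kappa+w)$.*

*If $y=0$, then $\Phi_n>0$ for all $n$.*

*Proof.* (i) All $f_n\ge0$ by (4.4), so $\Phi_n\ge\Phi_0$. By (4.3),
$$m\Phi_0=m(1+u)(1+v)-(w-uv)y. \tag{4.8}$$
This is nonnegative, and it is positive for $y=0$.

(ii) If $w=0$, then all $e_n>0$ by (4.3), so $\Phi_n>0$. Let $w>0$.

If $f_n\ge0$, then $\Phi_n\ge\Phi_{n-1}$. So by induction it suffices to treat $n=0$ and those $n$ with $f_n<0$. For these indices $d_ne_n\ge-w$, by (4.3) and (4.6) respectively.

Write $d=d_n$, so that $d\ge\kappa+w>1$. Inserting $e_n\ge-w/d$ into (4.5) gives
$$(d-1)^2+w^2-(\kappa-1)^2\ge 2wS_n\,\frac{d-1}{d}.$$
Consequently
$$d^2-wS_n\ge\psi(d):=\frac{d(d+1)}2-\frac{d\,\big(w^2-(\kappa-1)^2\big)}{2(d-1)} .$$
For $t\ge\kappa+w$ we have
$$\psi'(t)=t+\frac12+\frac{w^2-(\kappa-1)^2}{2(t-1)^2}\ge t>0 .$$
Also $\psi(\kappa+w)=\kappa(\kappa+w)$. Therefore
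$$d\,\Phi_n\ge d^2-w(S_n+y)\ge\kappa(\kappa+w)-wy .$$
This is nonnegative, and it is positive for $y=0$. ∎

The first assertion of the next lemma is Kahler's monotonicity theorem [K1], for which Lemma 6 gives a short proof.

**Lemma 7.** *The sequence $C_n/S_n$ increases strictly to $1/2$. Moreover, $A_n/n\to1$, $C_n/n\to1$, $e_n\to0$ and $d_n/\sqrt n\to2\sqrt w$.*

*Proof.* None of these quantities depends on $y$, so take $y=0$. By Lemma 6 and (4.7), $d_n/S_n$ is strictly decreasing. Hence $C_n/S_n=(1-d_n/S_n)/2$ increases strictly to some $\ell\le1/2$. By (4.1), $\ell(1-\ell)=1/4$, so $\ell=1/2$. This gives the limits of $A_n/n$ and $C_n/n$.

By (4.4), once $f_n$ is nonnegative it stays nonnegative. So $e_n$ is eventually monotone. Its averages $\frac1n\sum_{j<n}e_j=C_n/n-1$ tend to $0$, and hence $e_n\to0$. Dividing (4.5) by $n$ gives the last limit. ∎

### The numbers $g_n$

In the present notation, (1.4) reads $A_nG_n-C_nG_{n-1}=B_n$. Here and below, terms with the factor $C_0$ are omitted. So $G_n=G_n^0+yK_n$, where
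$$A_nG^0_n-C_nG^0_{n-1}=S_n,\qquad A_nK_n-C_nK_{n-1}=1 .$$
Thus $g_n=\sigma_n-\tau_ny$, with
$$\sigma_n=G_n^0-G_{n-1}^0,\qquad\tau_n=K_{n-1}-K_n .$$

The recurrence for $G_n$ also gives
$$A_{n+1}g_{n+1}=B_{n+1}-d_{n+1}G_n,\qquad C_ng_n=B_n-d_nG_n.$$
Eliminating $G_n$ and using (4.7), we obtain
$$d_nA_{n+1}g_{n+1}=d_{n+1}C_ng_n+2\Phi_n\qquad(n\ge0). \tag{4.9}$$
For $y=0$, Lemma 6 and (4.9) show that all $\sigma_n>0$. Therefore, for $y\ge0$,
$$g_n\ge0\ \text{ for all }n\ge1\quad\Longleftrightarrow\quad y\le y^*. \tag{4.10}$$

## 5. Proof of Theorem 2

### Part (a)

Let $y<0$. The numbers $(-1)^np_n(-1)$ satisfy the recurrence for $p_n(1)$ with $w$ replaced by $w+2y\ge0$. Let $\tilde A_n$ be the sequence (4.1) for this parameter. Then
$$-P_{n+1}(-1)/P_n(-1)=\tilde A_n/A_n>0 .$$
This ratio equals $(m+2y)/m<1$ at $n=0$, and it tends to $1$ by Lemma 7. But (T) at $x=-1$ says that the ratio is nonincreasing. So (T) fails.

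### Part (b)

For $y=0$ we have $c_n<1/2$ and $g_n=\sigma_n>0$. Theorem 1 applies.

### Part (c)

Let $y>0$. Then $\beta_n=y/B_n$ lies in $(0,1)$ and is strictly decreasing. By (4.3), the first condition in (1.7) is equivalent to
$$e_0\le\beta_0. \tag{5.1}$$

As in Szwarc [S2], we compare consecutive quadratic forms that represent the Turán determinants. Put
$$H_j(U,V)=A_jU^2-(B_jx-y)UV+C_jV^2 .$$
By (4.2), for $j\ge0$,
$$H_j(P_{j+1},P_j)=C_j\Delta_j,\qquad H_{j+1}(P_{j+1},P_j)=A_{j+1}\Delta_{j+1}, \tag{5.2}$$
where $C_0\Delta_0$ means $0$. For $r>0$ let $F_j(r)=H_j(-r,1)$, and let
$$I_j(r)=F_{j+1}(r)-F_j(r)=r^2+2xr+1-e_j(r^2-1).$$
With $\delta=\beta_0(r+1)-(r-1)$, we have
$$F_0(r)=rB_0(1+x-\delta),\qquad I_0(r)=2r(1+x)-(r-1)\delta+(\beta_0-e_0)(r^2-1). \tag{5.3}$$

**Necessity.** By (4.10), (T) implies $y\le y^*$. Next take $x=-1$ and
$$r=-P_1(-1)=\frac{1+\beta_0}{1-\beta_0}>1.$$
Then $\delta=0$, and (5.2) and (5.3) give
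$$A_1\Delta_1(-1)=F_1(r)=(\beta_0-e_0)(r^2-1).$$
So (T) implies (5.1).

**Sufficiency.** Assume (1.7), and fix $n\ge1$ and $x\in(-1,1)$. We show that $\Delta_n(x)>0$; the endpoints follow by continuity.

*Case 1: $x\ge\beta_n$.* Then $x>2\beta_n-1$, so $W_n>0$. All $g_j\ge0$ by (4.10), so all terms in (2.2) are nonnegative. The term $G_0(\beta_0-\beta_1)(P_1-1)^2$ is positive. Since $a_n>c_n$, (2.1) gives $\Delta_n(x)>0$.

*Case 2: $x<\beta_n$.* We first prove that, for all $j\ge0$ and $r>0$,
$$F_j(r)\ge0\quad\Longrightarrow\quad F_{j+1}(r)>0 . \tag{5.4}$$

If $r\le1$, then
$$\frac{F_j(r)}{S_j}=r^2+rx+\frac{C_j}{S_j}(1-r^2)-\frac{ry(1-x)}{S_j}.$$
This is strictly increasing in $j$ by Lemma 7, so (5.4) holds.

Let $r>1$, and suppose that $F_j(r)\ge0\ge F_{j+1}(r)$. Then $I_j(r)\le0$, which forces $e_j>0$. By (4.3) and $C_i<A_i$, the inequality $e_i>0$ with $i\ge1$ implies $e_{i-1}>e_i$. Hence
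$$I_0(r)\le I_1(r)\le\dots\le I_j(r)\le0 .$$
It follows that $F_0(r)\ge F_j(r)\ge0$, so $\delta\le1+x$ by (5.3). But then (5.1) and (5.3) give
$$I_0(r)\ge2r(1+x)-(r-1)(1+x)=(r+1)(1+x)>0 .$$
This contradiction proves (5.4).

Now we use induction on $j=0,\dots,n-1$. Assume $C_j\Delta_j(x)\ge0$, which is trivial for $j=0$. Since $x<\beta_n\le\beta_{j+1}$, we have $B_{j+1}x-y<0$. There are two possibilities.

- If $P_{j+1}P_j\ge0$, the three terms of $H_{j+1}(P_{j+1},P_j)$ are nonnegative and not all zero.
- If $P_{j+1}P_j<0$, put $r=-P_{j+1}/P_j$. Then $F_j(r)\ge0$ by (5.2), so $F_{j+1}(r)>0$ by (5.4).

In both cases (5.2) gives $\Delta_{j+1}(x)>0$. Hence $\Delta_n(x)>0$.

### Part (d)

Let $uv\le0$ and $y\ge0$. By (4.9), $g_1$ has the sign of $\Phi_0$. If $\Phi_0\ge0$, then all $g_n\ge0$ by Lemma 6(i) and (4.9). So (4.8) and (4.10) give the formula for $y^*$.

Let $uv>0$. Lemma 6(ii) and (4.9) give $y^*=\infty$ if $w=0$, and $y^*\ge\kappa(\kappa+w)/w$ if $w>0$.

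Assume $w>0$, so that $d_n\to\infty$ by Lemma 7. If all $\tau_n\le0$, then $K_n$ is nondecreasing, and
$$1=A_nK_n-C_nK_{n-1}\ge d_nK_n\ge d_n/m .$$
This is impossible for large $n$. Hence $y^*<\infty$.

The test is as follows. Choose any $y_1>y^*$, for example $y_1=1+\sigma_j/\tau_j$ for the first $j$ with $\tau_j>0$. Then find $N\ge1$ such that
$$f_N\ge0\qquad\text{and}\qquad \Phi_N\big|_{y=y_1}\ge0. \tag{5.5}$$

Such an $N$ exists. If all $f_n$ were negative, $e_n$ would decrease to $0$ and $d_n$ would be bounded. So $f_n\ge0$ for all large $n$, by (4.4). Also, the positive sequence $d_n/B_n$ tends to $0$, so by (4.7) we have $\Phi_n\ge0$ for infinitely many $n$.

By (4.4) and (4.7), condition (5.5) implies $\Phi_n\ge0$ at $y=y_1$ for all $n\ge N$. Since $\Phi_n$ is affine in $y$ and positive at $y=0$, the same holds for all $y\in[0,y_1]$. For these $y$, (4.9) shows that $g_1,\dots,g_N\ge0$ implies $g_n\ge0$ for all $n$. As $y_1>y^*$, we conclude that
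$$y^*=\min\{\sigma_n/\tau_n:\ 1\le n\le N,\ \tau_n>0\}.$$
This completes the proof of Theorem 2. ∎

**Examples.** Let $\alpha=0$ and $\nu=1$, so that $u=v=1$.

1. On the ray $b=-\lambda$, (T) holds if and only if $\lambda=0$ or $\lambda\ge3/4$. So arbitrarily small nonsymmetric perturbations can destroy (T) even when $b<0$.

2. On the line $\lambda+b=1/2$, we have $g_1>0$ for every $y\ge0$. The test (5.5) succeeds with $y_1=14$ and $N=4$, and gives $y^*=\sigma_4/\tau_4\approx13.17$. So for $uv>0$ the first determinant need not decide the question.

## 6. Proof of Theorem 3

We use Szwarc's criterion [S1, Theorem 1]. Let $R_0=1$ and
$$xR_n=a_n'R_{n+1}+\beta_n'R_n+c_n'R_{n-1},$$
where $c_0'=0$, $a_n'>0$ and $c_{n+1}'>0$. If the sequences $c_n'$, $\beta_n'$ and $a_n'+c_n'$ are nondecreasing and $c_n'\le a_n'$, then $(R_n)$ has nonnegative linearization coefficients.

**Linearization.** Property (P) is unaffected by positive rescaling of the polynomials. The monic Pollaczek polynomials satisfy
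$$xq_n=q_{n+1}+\beta_nq_n+\gamma_nq_{n-1},\qquad\beta_n=-\frac{2b}{B_n},\qquad\gamma_n=\frac{(n+u)(n+v)}{B_nB_{n-1}}\quad(n\ge1).$$
Here $B_n=2n+2\nu+2\alpha+2\lambda+1$, so $\gamma_n$ depends only on $\alpha,\lambda,\nu$.

If $b<0$, the expansion $q_1^2=q_2+(\beta_1-\beta_0)q_1+\gamma_1$ has a negative coefficient. So (P) fails.

Let $b\ge0$. Let $c_n^\circ$ be the coefficients of the symmetric system with the same $\alpha,\lambda,\nu$. Then $\gamma_n=c_n^\circ(1-c_{n-1}^\circ)$. Hence $R_n=q_n/\prod_{j<n}(1-c_j^\circ)$ satisfies
$$xR_n=(1-c_n^\circ)R_{n+1}+\beta_nR_n+c_n^\circ R_{n-1}.$$
By Lemma 7, $c_n^\circ$ increases to $1/2$. The sequence $\beta_n$ is nondecreasing. Szwarc's criterion gives (P).

**Point derivations.** Let $b\ge0$ and $\lambda>0$, so that $w>0$. Fix a nondegenerate compact interval $J\subset(-1,1)$. The form $Q=U^2-2xUV+V^2$ is uniformly positive definite for $x\in J$.

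The definition of $H_n$ and the identities (5.2) are valid for every admissible $y$. By Lemma 7, uniformly for $x\in J$ and $(U,V)\ne(0,0)$,
$$H_n=(n+o(n))\,Q,\qquad H_{n+1}-H_n=Q-e_n(U^2-V^2)=(1+o(1))\,Q .$$
So for large $n$ we have $H_n(U,V)\ge U^2$ and $H_{n+1}\le(1+2/n)H_n$.

Put $M_n=H_n(P_n,P_{n-1})=A_n\Delta_n$. By Lemma 7,
$$\frac{C_n}{A_n}=1-\frac{d_n}{A_n}=1-(2+o(1))\sqrt{w/n}.$$
Hence (5.2) gives, for large $n$ and all $x\in J$,
$$M_{n+1}\le\Big(1+\frac2n\Big)\frac{C_n}{A_n}M_n\le\big(1-\sqrt{w/n}\,\big)M_n .$$
Therefore $P_n^2\le M_n=O(e^{-2\sqrt{wn}})$ uniformly on $J$. Markov's inequality
$$\max_J|P_n'|\le \frac{2n^2}{|J|}\max_J|P_n|$$
shows that $P_n'\to0$ uniformly on $J$ as well.

Thus, for $f\in\ell^1(h)$, the series $\hat f$ can be differentiated termwise on $(-1,1)$. For each $x\in(-1,1)$, the functional $f\mapsto\hat f'(x)$ is bounded. It is a point derivation at $x$ by the product rule, and it is nonzero because $P_1'\ne0$. ∎

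## References

[BI] J. Bustoz and M. E. H. Ismail, *Turán inequalities for symmetric orthogonal polynomials*, Internat. J. Math. Math. Sci. 20 (1997), 1–7.

[BS] C. Berg and R. Szwarc, *Bounds on Turán determinants*, arXiv:0712.1460.

[DLMF] *NIST Digital Library of Mathematical Functions*, §18.35, Pollaczek polynomials.

[G] G. Gasper, *An inequality of Turán type for Jacobi polynomials*, Proc. Amer. Math. Soc. 32 (1972), 435–439.

[GK] S. Gerhold and M. Kauers, *A computer proof of Turán's inequality*, J. Inequal. Pure Appl. Math. 7 (2006).

[K1] S. Kahler, *Turán's inequality, nonnegative linearization and amenability properties for associated symmetric Pollaczek polynomials*, arXiv:1806.00339.

[K2] S. Kahler, *On Turán's inequality: new general criteria, nonnegative representations and the class of generalized Chebyshev polynomials*, arXiv:2605.05180.

[KR] O. Kounchev and H. Render, *A new approach to Turán inequalities for classical orthogonal polynomials*, arXiv:2611.19637.

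[Kr] I. Krasikov, *On Turán inequality for ultraspherical polynomials*, arXiv:2310.10459.

[L] R. Lasser, *Orthogonal polynomials and hypergroups II: the symmetric case*, Trans. Amer. Math. Soc. 341 (1994), 749–770.

[NP] G. Nikolov and V. Pillwein, *An extension of Turán's inequality*, Math. Inequal. Appl. 18 (2015).

[S1] R. Szwarc, *Orthogonal polynomials and a discrete boundary value problem I*, SIAM J. Math. Anal. 23 (1992), 959–964.

[S2] R. Szwarc, *Positivity of Turán determinants for orthogonal polynomials* (1998), arXiv:0710.3389.

[S3] R. Szwarc, *Positivity of Turán determinants for orthogonal polynomials II*, arXiv:2009.09711.
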